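\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title[Random weighted Sobolev inequalities: an elementary proof]{An elementary proof of the random weighted Sobolev inequalities for confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

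\begin{abstract}
Robert and Thomann showed that a random element of a spectral window of $-\Delta+V$, with $V$ a confining polynomial on $\R^d$, has a weighted Sobolev sup-norm of size $|\log h|^{1/2}$. We give a short self-contained proof. A single multiplier identity yields both the sharp bound of the spectral function, turning points included, and the number of eigenvalues in the window up to constants. No parametrix, dispersive estimate or Weyl law is needed. The two-sided inequality is obtained for windows of relative width $h^\delta$ with any $\delta<1$, instead of $\delta<2/3$.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
This paper gives a new proof of the main theorem of Robert and Thomann \cite{RT}, on the size of random combinations of eigenfunctions of
$$\hat H=-\Delta+V\qquad\text{in }L^2(\R^d),\quad d\geq2.$$
We first recall their setting.

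\medskip
{\bf Spectral setting.} Fix an integer $k\geq1$. The potential satisfies
\begin{enumerate}
\item[(A1)] $V=V_0+V_1$ is a nonnegative polynomial, where $V_0$ is homogeneous of degree $2k$ and positive outside the origin, and $\deg V_1\leq 2k-1$.
\end{enumerate}
Then $\hat H$ is self-adjoint with compact resolvent, and if $u\in L^2$ and $(\hat H-z)u\in\mathcal S(\R^d)$ for some $z\in\C$, then $u\in\mathcal S(\R^d)$ (see e.g.\ \cite[Chapter IV]{Sh}). These qualitative facts are the only properties of $\hat H$ that we quote.

Let $(\varphi_j)_{j\geq1}$ be any orthonormal basis with $\hat H\varphi_j=\lambda_j\varphi_j$. The operator $\hat H_{nor}=\hat H^{\frac{k+1}{2k}}$ has the eigenvalues $\omega_j=\lambda_j^{\frac{k+1}{2k}}$, and the weighted Sobolev norms are
$$\|u\|_{\W_k^{s,\infty}}=\|\hat H_{nor}^su\|_{L^\infty(\R^d)}.$$
Consider windows $I_h=[\frac{a_h}h,\frac{b_h}h[$ such that, for some $D>0$ and $\delta\in[0,1]$,
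\begin{equation}\label{window}
\lim_{h\to0}a_h=a,\qquad\lim_{h\to0}b_h=b,\qquad0<a\leq b,\qquad b_h-a_h\geq Dh^\delta.
\end{equation}
Put $\Lambda_h=\{j:\omega_j\in I_h\}$ and $N_h=\#\Lambda_h$, and let ${\bf S}_h$ be the $L^2$ unit sphere of the span of $(\varphi_j)_{j\in\Lambda_h}$. The amplitudes $\gamma_j\in\C$, not all zero on $\Lambda_h$, satisfy for some $K_0>0$
\begin{equation}\label{gamma}
|\gamma_n|^2\leq\frac{K_0}{N_h}\sum_{j\in\Lambda_h}|\gamma_j|^2,\qquad\forall n\in\Lambda_h.
\end{equation}

\medskip
{\bf Stochastic setting.} The $X_j$ are independent random variables with a common law $\nu$ on $\K=\R$ or $\C$, with $\E X_j=0$ and $\E|X_j|^2=1$. We assume the concentration of measure property: there are $c,C>0$ such that for all $N$ and all convex $L$-Lipschitz functions $F:\K^N\to\R$,
\begin{equation}\label{conc}
\nu^{\otimes N}\big[\,|F-\E F|\geq r\,\big]\leq C\e^{-cr^2/L^2},\qquad\forall r>0.
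\end{equation}
Set $v_\gamma=\sum_{j\in\Lambda_h}\gamma_jX_j\varphi_j$, and let ${\bf P}_{\gamma,h}$ be the law of $v_\gamma/\|v_\gamma\|_{L^2}$ on ${\bf S}_h$. The value given to this quotient when $v_\gamma=0$ will be irrelevant.

\subsection{Main result of the paper}

\begin{theo}\label{main}
Let $d\geq2$ and assume {\rm(A1)}, \eqref{window}, \eqref{gamma} and \eqref{conc}. If $0\leq\delta<1$, one can find $0<C_0<C_1$ and $c_1,h_0>0$ such that, for $0<h\leq h_0$,
\begin{equation*}
{\bf P}_{\gamma,h}\Big[u\in{\bf S}_h:\ C_0|\log h|^{1/2}\leq\|u\|_{\W_k^{\frac d{2(k+1)},\infty}}\leq C_1|\log h|^{1/2}\Big]\geq1-h^{c_1}.
\end{equation*}
The upper bound also holds for $\delta=1$, provided that $D$ is large enough.
\end{theo}

This contains the first theorem of \cite{RT}. There the lower bound requires $\delta<2/3$ and a two-sided version of \eqref{gamma}, and its proof is written for complex Gaussian variables. The quantum ergodicity results of \cite{RT} do not depend on this theorem and are not discussed here.

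Estimates of this kind go back to Salem and Zygmund \cite{SaZy} for trigonometric polynomials. They were developed by Shiffman and Zelditch \cite{ShZe}, by Burq and Lebeau \cite{BL} on compact manifolds, and in \cite{PRT,IRT} for the harmonic oscillator. For a general $V$ the difficulty is spectral. The proof in \cite{RT} uses the Weyl law with sharp remainder, a global pseudo-differential parametrix for the resolvent, and the almost analytic functional calculus. For $\delta=1$ it also uses a WKB construction and a version with parameters of the estimates of Koch, Tataru and Zworski \cite{KTZ}, whose most delicate case is $d=2$ (see also \cite{SmZw}). The probabilistic part is taken from \cite{PRT}. We are not aware of a later proof which avoids microlocal analysis.

Here these spectral tools are replaced by one integration by parts, used with three explicit vector fields. Two of them bound the mass of a quasimode in a ball of the size of the local wavelength, which controls the spectral function. The third gives a differential inequality for the resolvent, which counts the eigenvalues. On the probabilistic side, concentration leaves only one expectation to estimate. We bound it from above by Jensen's inequality and from below by testing against a Riesz product.

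Several ideas are borrowed. The identity is the classical one of Rellich and Morawetz \cite{Mor}, which Perthame and Vega \cite{PV} used to bound the mass in balls for the Helmholtz equation. The passage from small balls to sup-norms appears in Sogge \cite{So} and in Christianson and Toth \cite{CT}. The plan of proving first an $L^2$ bound near the turning points is due to Koch and Tataru \cite{KT}. They obtain it by a Carleman-type argument, and mention a Morawetz multiplier as an alternative which they do not pursue. Differential inequalities for the resolvent derived from dilations come from Mourre \cite{Mou}. Finally, Section~\ref{S3} is a variant of the exponential moment method of \cite{SaZy}; for lower bounds with general systems of functions, see Grigoriev \cite{Gr}.

\subsection{Plan of the paper}
Section \ref{S2} states the two spectral estimates, and Section \ref{S3} deduces Theorem \ref{main} from them. Both estimates are proved in full in the appendix.

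Throughout, $h$ is small enough and $c,C>0$ are independent of $h$. We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and $\jx=(1+|x|^2)^{1/2}$. If $M\geq0$ and $\Delta p\geq-M$ on a ball $B(x,r)$, then $p+M|\cdot-x|^2$ is subharmonic there, so that
\begin{equation}\label{mean}
p(x)\leq\frac1{|B(x,r)|}\int_{B(x,r)}p+Mr^2.
\end{equation}

\section{Estimates for the spectral function}\label{S2}

\subsection{The semiclassical scaling}
As in \cite{RT}, put
$$V_h(x)=h^{\frac{2k}{k+1}}V(h^{-\frac1{k+1}}x),\qquad P=-h^2\Delta+V_h,\qquad\psi_j(x)=h^{-\frac d{2(k+1)}}\varphi_j(h^{-\frac1{k+1}}x).$$
The $\psi_j$ are orthonormal, and $P\psi_j=\mu_j\psi_j$ with $\mu_j=(h\omega_j)^{\frac{2k}{k+1}}$.

Fix any $0<E_0<E_1$. The polynomial $V_h-V_0$ has degree less than $2k$, and its coefficients tend to $0$ with $h$. Hence
\begin{equation}\label{V1}
V_h\geq0,\qquad1+V_h\geq c\jx^{2k},\qquad|\partial^\alpha V_h|\leq C\jx^{2k}.
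\end{equation}
Since $V_0(0)=0$ and the radial derivative $\partial_rV_0$ is at least $c|x|^{2k-1}$, there is also $r_0>0$ such that
\begin{equation}\label{V2}
V_h\leq E_0/2\quad\text{for }|x|\leq r_0,\qquad\partial_rV_h\geq c\quad\text{for }|x|\geq r_0.
\end{equation}
Let $B$ be a fixed ball outside which $V_h\geq2E_1$. From $\int V_h|\psi_j|^2\leq\mu_j$ we get
\begin{equation}\label{half}
\int_B|\psi_j|^2\geq\frac12\qquad\text{if }\mu_j\leq E_1.
\end{equation}

\subsection{Uniform estimates in short windows}
For an interval $J$ of length $|J|$, set
$$e_J(x)=\sum_{\mu_j\in J}|\psi_j(x)|^2,\qquad N(J)=\#\{j:\mu_j\in J\}.$$
The next two statements are known (see \cite{KTZ,RT}). Our contribution is their proof.

\begin{prop}\label{upper}
If $J\subset[E_0,E_1]$ and $|J|\geq h$, then $e_J(x)\leq C|J|h^{-d}$ for all $x\in\R^d$.
\end{prop}

\begin{prop}\label{count}
There is $D_0\geq1$ such that $N(J)\geq c|J|h^{-d}$ whenever $J\subset[E_0,E_1]$ and $|J|\geq D_0h$.
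\end{prop}

They are proved in Appendices \ref{A2} and \ref{A3}, and used in the following form.

\begin{coro}
Assume \eqref{window}, with $D$ large enough if $\delta=1$. Then, for all $x\in\R^d$,
\begin{equation}\label{spec}
ch^{1-d}\leq N_h\leq Ch^{-d},\qquad\sum_{j\in\Lambda_h}|\psi_j(x)|^2\leq CN_h,\qquad\max_{j\in\Lambda_h}|\psi_j(x)|^2\leq Ch^{1-\delta}N_h.
\end{equation}
\end{coro}

\begin{proof}
We have $j\in\Lambda_h$ if and only if $\mu_j\in J=[a_h^{2k/(k+1)},b_h^{2k/(k+1)}[$. This interval stays in a fixed $[E_0,E_1]$, and $|J|\geq cDh^\delta\geq D_0h$. By the two propositions and \eqref{half},
$$c|J|h^{-d}\leq N_h\leq2\int_Be_J\leq C|J|h^{-d}.$$
The first two claims follow. For the third, Proposition \ref{upper} on an interval of length $h$ gives $|\psi_j|^2\leq Ch^{1-d}$.
\end{proof}

\section{Probabilistic weighted Sobolev estimates}\label{S3}

We may assume that $\sum|\gamma_j|^2=1$; in this section all sums and products run over $\Lambda_h$. With $s=\frac d{2(k+1)}$, the scaling gives
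\begin{equation}\label{U}
\|v_\gamma\|_{\W_k^{s,\infty}}=\|U\|_\infty,\qquad\text{where}\quad U=\sum X_jf_j,\quad f_j=(h\omega_j)^s\gamma_j\psi_j.
\end{equation}
Put $\Sigma(x)=\sum|f_j(x)|^2$. We have $c\leq h\omega_j\leq C$ and $|\gamma_j|^2\leq K_0/N_h$. So \eqref{spec}, \eqref{half} and orthogonality yield, for all $\alpha\in\C^{N_h}$,
\begin{equation}\label{f}
\Sigma\leq C,\qquad c\leq\int_B\Sigma\leq\int_{\R^d}\Sigma\leq C,\qquad\Big\|\sum\alpha_jf_j\Big\|^2\leq\frac C{N_h}|\alpha|^2.
\end{equation}

\subsection{Upper bound}

\begin{prop}\label{Eup}
For $0\leq\delta\leq1$, with $D$ large if $\delta=1$, we have $\E\|U\|_\infty^2\leq C|\log h|$.
\end{prop}

\begin{proof}
The real and imaginary parts of $U(x)$ are centred linear functions of $X=(X_j)_{j\in\Lambda_h}$, with Lipschitz constants at most $\Sigma(x)^{1/2}$. By \eqref{conc}, $\E\exp(c|U(x)|^2/\Sigma(x))\leq C$ wherever $\Sigma(x)\neq0$. Now $\Sigma$ is bounded, and $\e^{\theta t}-1\leq\theta(\e^t-1)$ for $0\leq\theta\leq1$. Hence, for a small $c_2>0$, the variable
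$$T=\int_{\R^d}\big(\e^{c_2|U|^2}-1\big)\qquad\text{satisfies}\qquad\E T\leq C\int_{\R^d}\Sigma\leq C.$$
By Cauchy--Schwarz, $|U|+|PU|\leq C|X|$ on $\R^d$. As $V_h\geq0$, it follows that
$$h^2\Delta|U|^2\geq-2\Re(\overline U\,PU)\geq-C|X|^2.$$
Apply \eqref{mean} with $r=hN_h^{-1/2}$, and then Jensen's inequality on $B(x,r)$. For every $x$,
$$|U(x)|^2\leq c_2^{-1}\log\big(1+Cr^{-d}T\big)+C|X|^2/N_h.$$
The right side does not depend on $x$. Its expectation is at most $C|\log h|$, because the logarithm is concave, $\E|X|^2=N_h$ and $N_h\leq Ch^{-d}$.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{Elow}
For $0\leq\delta<1$ we have $\E\|U\|_\infty^2\geq c|\log h|$.
\end{prop}

\begin{proof}
Since $X_1$ is centred and not zero, one of the half-planes $A=\{\Re z>0\}$, $A=\{\Im z>0\}$ satisfies $\zeta:=\E[X_1{\bf1}_A(X_1)]\neq0$. The variables $Y_j={\bf1}_A(X_j)-\E{\bf1}_A(X_j)$ are real and centred, with $|Y_j|\leq1$ and $\E[X_jY_j]=\zeta$. Put
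$$g_j=\Re(\zeta f_j),\qquad\Gamma(x,y)=\sum g_j(x)g_j(y).$$
After multiplying all the $f_j$ by $i$ if necessary, \eqref{f} gives $\int_B\sum g_j^2\geq c$. It also gives $|\Gamma|\leq M$ for a constant $M$ and, with $\alpha_j=g_j(x)$,
\begin{equation}\label{Gamma}
\int\Gamma(x,y)^2\,dy\leq C/N_h\leq Ch.
\end{equation}

Define $t>0$ by $\e^{Mt^2}=h^{-1/2}$. The last bound in \eqref{spec} shows that $|f_j|^2\leq Ch^{1-\delta}$, so $t|g_j|\leq1$. Thus the Riesz product
$$Q(x)=\prod\big(1+tY_jg_j(x)\big)$$
is nonnegative. By independence $\E[X_jQ]=t\zeta g_j$, whence $\Re\E[UQ]=t\sum g_j^2$. Integrating over $B$, we find
\begin{equation}\label{test}
ct\leq\E\Big[\|U\|_\infty\int_BQ\Big].
\end{equation}
By independence again, and by convexity of the exponential,
$$\E[Q(x)Q(y)]=\prod\big(1+t^2\E[Y_j^2]g_j(x)g_j(y)\big)\leq\e^{t^2|\Gamma(x,y)|}\leq1+M^{-1}h^{-1/2}|\Gamma(x,y)|.$$
With \eqref{Gamma} this gives $\E\big(\int_BQ\big)^2\leq C$. The Cauchy--Schwarz inequality in \eqref{test} now yields $\E\|U\|_\infty^2\geq ct^2\geq c|\log h|$.
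\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{conc}, a convex $L$-Lipschitz function of $X$ has variance at most $CL^2$. We apply this to two seminorms.

The first is $\|v_\gamma\|$. It has Lipschitz constant at most $(K_0/N_h)^{1/2}$ and mean square $1$, so its mean tends to $1$. By \eqref{conc}, it lies in $[\frac12,2]$ outside an event of probability at most $C\e^{-cN_h}\leq C\e^{-c/h}$.

The second is $\|U\|_\infty$, which is $C$-Lipschitz by \eqref{f}. Its mean is at most $C|\log h|^{1/2}$ by Proposition \ref{Eup}. If $\delta<1$, its mean is at least $c|\log h|^{1/2}$, by Proposition \ref{Elow} and because its variance is bounded. For any fixed $\eta>0$, \eqref{conc} shows that it is within $\eta|\log h|^{1/2}$ of its mean outside an event of probability at most $Ch^{c\eta^2}$.

Take $\eta$ small. By \eqref{U}, the norm to be estimated is $\|U\|_\infty/\|v_\gamma\|$, and both assertions follow.\qed

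\begin{rema}
For Gaussian $\nu$ the lower bound also holds when $\delta=1$ and $D$ is large. Indeed, $\delta<1$ only served to ensure $t|g_j|\leq1$. Replace each $f_j$ by $n$ copies of $f_j/\sqrt n$ with independent coefficients. This preserves \eqref{f} and the law of $U$, and gives $t|g_j|\leq1$ for $n$ large.
\end{rema}

\appendix

\section{Spectral estimates by integration by parts}

In this appendix all constants are uniform in $E\in[E_0,E_1]$.

\subsection{A multiplier identity}
Let $Z$ be a real vector field, with Jacobian matrix $Z'$, and let $m$ be a real function. Both are smooth, with derivatives of polynomial growth. Set
$$\beta=\dv Z-2m.$$

\begin{lemm}
Let $q$ be a polynomial and $u\in\mathcal S(\R^d)$, both possibly complex, and let $f=-h^2\Delta u-qu$. Then, with no complex conjugation anywhere,
\begin{equation}\label{id}
\int\Big(Z\cdot\nabla q+2mq-\frac{h^2}2\Delta\beta\Big)u^2+2h^2\int(Z'-m)\nabla u\cdot\nabla u=\int f\,(2Z\cdot\nabla u+\beta u).
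\end{equation}
\end{lemm}

\begin{proof}
With $\ell=h^2\nabla u\cdot\nabla u-qu^2$, integration by parts gives
\begin{align*}
\int2f\,Z\cdot\nabla u&=2h^2\int Z'\nabla u\cdot\nabla u-\int(\dv Z)\,\ell+\int(Z\cdot\nabla q)\,u^2,\\
\int f\beta u&=\int\beta\ell-\frac{h^2}2\int(\Delta\beta)\,u^2.
\end{align*}
Add the two lines.
\end{proof}

Suppose that $q$ and $u$ are real, and that $Z'\geq m+|Z|^2$ as quadratic forms on $\R^d$. Since $2fZ\cdot\nabla u\leq2h^2|Z|^2|\nabla u|^2+f^2/(2h^2)$, the gradient terms can be dropped, and we are left with
\begin{equation}\label{ineq}
\int\Big(Z\cdot\nabla q+2mq-\frac{h^2}2\Delta\beta\Big)u^2\leq\frac{\|f\|^2}{2h^2}+\int|\beta fu|.
\end{equation}

\subsection{Proof of Proposition \ref{upper}}\label{A2}
Here $q=E-V_h$, so that $f=(P-E)u$. In the next lemma, $\sqrt\eps$ plays the role of the classical speed at $x_0$ and $R$ that of the wavelength. The bound is the time needed to cross the ball.

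\begin{lemm}\label{ball}
There is $K\geq1$ with the following property. Let $u\in\mathcal S(\R^d)$ be real, with $\|u\|\leq1$ and $\|(P-E)u\|\leq h$. For $x_0\in B$ put
$$\eps=\max\big(q(x_0),(Kh)^{2/3}\big),\qquad R=Kh/\sqrt\eps.$$
Then $\displaystyle\int_{B(x_0,R)}u^2\leq CR/\sqrt\eps$.
\end{lemm}

\begin{proof}
We assume $Kh\leq1$, and the constants in this proof do not depend on $K$. Note that $R\leq(Kh)^{2/3}\leq\eps\leq C$. Multiply $u$ by a fixed $\chi\in C_0^\infty(\R^d;[0,1])$ which equals $1$ within distance $1$ of $B$. Since $\|h\nabla u\|^2\leq\langle Pu,u\rangle\leq C$, the new function still satisfies $\|f\|\leq Ch$. All point-wise estimates below are meant on the support of $\chi$. The right side of \eqref{ineq} is then bounded as soon as $|\beta|\leq C/h$.

There is a point $y$ such that
$$|y-x_0|\leq C\eps,\qquad q(y)\leq-\eps.$$
Indeed, if $|x_0|\geq r_0$, we move radially outwards from $x_0$ and use \eqref{V2}. If $|x_0|<r_0$, then $\eps\geq E_0/2$, and a fixed point far from the origin will do. Set
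$$\rho=(|x-y|^2+\eps^2)^{1/2},\qquad w=\eps\rho^{-3/2}.$$
Then $\eps\leq\rho\leq C$, $q\leq C\rho$, and each derivative of a power of $\rho$ costs a factor $C/\rho$. On $B(x_0,R)$ we have $w\geq c/\sqrt\eps$.

\medskip
$\bullet$ {\bf Estimate at the scale $\eps$.} Take
$$Z=\rho^{-3/2}(x-y),\qquad m=-\tfrac12\rho^{-3/2}-\rho^{-1}.$$
We have $Z'=\rho^{-3/2}(I-\frac32\nabla\rho\otimes\nabla\rho)\geq-\frac12\rho^{-3/2}$ and $|Z|^2\leq\rho^{-1}$, so \eqref{ineq} applies. Taylor's formula at $x$ gives $(x-y)\cdot\nabla q(x)-q(x)=-q(y)+O(\rho^2)$. Therefore
$$Z\cdot\nabla q+2mq=\rho^{-3/2}\big((x-y)\cdot\nabla q-q\big)-2q/\rho\geq w-C.$$
Moreover, since $\rho^3\geq\eps^3\geq K^2h^2$,
$$|\beta|\leq C\rho^{-3/2}\leq C/h,\qquad h^2|\Delta\beta|\leq Ch^2\rho^{-7/2}\leq CK^{-2}w.$$
For $K$ large, \eqref{ineq} thus yields
\begin{equation}\label{w}
\int wu^2\leq C.
\end{equation}
If $\eps=(Kh)^{2/3}$, then $R=\eps$, and \eqref{w} proves the lemma.

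\medskip
$\bullet$ {\bf Estimate at the scale $R$.} Assume now that $\eps=q(x_0)$. Put $\sigma=(|x-x_0|^2+R^2)^{1/2}$, so that $R\leq\sigma\leq C\rho$, and take
$$Z=w\nabla\sigma,\qquad m=w\big(R^2\sigma^{-3}-\tfrac32\rho^{-1}-w\big).$$
The Hessian of $\sigma$ is at least $R^2\sigma^{-3}$, and we have $|\nabla\sigma|\leq1$ and $|\nabla w|\leq\frac32w/\rho$. So \eqref{ineq} applies again. From $\eps-C\sigma\leq q\leq C\rho$ and $w\leq C/\rho$ we get
$$Z\cdot\nabla q+2mq\geq2\eps R^2w\sigma^{-3}-Cw.$$
Each derivative now costs at most a factor $C/\sigma$. As $w\leq1/\sqrt\eps$ and $\eps R^2=K^2h^2$,
$$|\beta|\leq Cw/\sigma\leq C/h,\qquad h^2|\Delta\beta|\leq Ch^2w\sigma^{-3}=CK^{-2}\eps R^2w\sigma^{-3}.$$
For $K$ large, \eqref{ineq} and \eqref{w} give $\int\eps R^2w\sigma^{-3}u^2\leq C$. On $B(x_0,R)$ the weight in this integral is at least $c\sqrt\eps/R$, which completes the proof.
\end{proof}

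\begin{proof}[Proof of Proposition \ref{upper}]
By covering, it suffices to show that $e_J\leq Ch^{1-d}$ for $J=[E-h,E+h]$, and we may assume $N(J)\geq1$. The corresponding spectral subspace has a real orthonormal basis, and $e_J$ does not depend on the basis. Hence $\sup e_J=S^2$, where $S$ is the largest value taken by a real function of norm $1$ in this subspace. Choose such a function $u$ and a point $x_0$ with $u(x_0)=S$.

The function $f=(P-E)u$ is real, lies in the same subspace, and has $\|f\|\leq h$. Thus $|f|\leq hS$ everywhere, and
\begin{equation}\label{sub}
h^2\Delta(u^2)\geq-2qu^2-2uf\geq-2qu^2-2hS^2.
\end{equation}
At the maximum point $x_0$ of $u^2$ this forces $q(x_0)\geq-h$, so $x_0\in B$.

Let $K,\eps,R$ be as in Lemma \ref{ball}, with $K$ now fixed. On $B(x_0,R)$ we have $q\leq C\eps$, and also $h\leq\eps$. So \eqref{sub} gives $\Delta(u^2)\geq-CR^{-2}S^2$ there. Apply \eqref{mean} on $B(x_0,\theta R)$ with $0<\theta\leq1$, and then the lemma, noting that $R/\sqrt\eps\leq R^2/h$. We obtain
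$$S^2\leq C\theta^{-d}R^{2-d}h^{-1}+C\theta^2S^2.$$
Fix $\theta$ so that $C\theta^2\leq\frac12$. Since $R\geq ch$ and $d\geq2$, we conclude that $S^2\leq Ch^{1-d}$.
\end{proof}

\subsection{Proof of Proposition \ref{count}}\label{A3}
Let $|y|\leq r_0$, so that $\kappa=E-V_h(y)$ lies in $[E_0/2,E_1]$. All estimates will be uniform in $y$. Put
$$G(x)=\pi^{-d/4}\e^{-|x|^2/2},\qquad g(x)=h^{-d/2}G\Big(\frac{x-y}h\Big),\qquad p_j=|\langle g,\psi_j\rangle|^2,$$
so that $\sum p_j=1$. Apply Proposition \ref{upper} in $[E_0/2,2E_1]$. For any subinterval $J$ of length $h$, Minkowski's inequality gives $\sum_{\mu_j\in J}p_j\leq\|g\|_{L^1}^2\sup e_J\leq Ch$. Summing over such intervals, we get
\begin{equation}\label{poisson}
\sum_j\frac{p_j}{(\mu_j-E)^2+t^2}\leq C+\sum_{n\geq0}\frac{Ch}{n^2h^2+t^2}\leq\frac Ct,\qquad h\leq t\leq1.
\end{equation}
For these $t$, set $z=E+it$ and
$$u=(P-z)^{-1}g\in\mathcal S(\R^d),\qquad F(t)=\int gu=\sum_j\frac{p_j}{\mu_j-z}.$$
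Then $\|u\|^2\leq C/t$ by \eqref{poisson}. Since $P$ has real coefficients, $F'(t)=i\int g\,(P-z)^{-2}g=i\int u^2$. We show that $\Im F$ stays bounded below down to a scale $t$ comparable with $h$.

\medskip
$\bullet$ {\bf A differential inequality.} Write $[v]=\|h\nabla v\|+\|\jx^kv\|$. For $v\in\mathcal S(\R^d)$, \eqref{V1} gives $[v]^2\leq C\langle(P+1)v,v\rangle$, hence
$$[v]\leq C\big(\|v\|+\|(P-z)v\|\big)\leq Ct^{-1}\|(P-z)v\|.$$
The first of these bounds shows that $[u]\leq Ct^{-1/2}$. For $v=(x_l-y_l)u$ we have $(P-z)v=(x_l-y_l)g-2h^2\partial_lu$, so the second shows that $[v]\leq Cht^{-3/2}$. By Cauchy--Schwarz,
\begin{equation}\label{moment}
\int|x-y|\,\jx^{2k}|u|^2\leq Cht^{-2}.
\end{equation}
Now use \eqref{id} with $q=z-V_h$, $Z=x-y$ and $m=1$, so that $f=g$ and $\beta=d-2$. After moving the derivative onto $g$, it reads
$$\int\big(2q+(x-y)\cdot\nabla q\big)u^2=-\int\big(2(x-y)\cdot\nabla g+(d+2)g\big)u=O(t^{-1/2}).$$
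The factor of $u^2$ on the left is $2(\kappa+it)+O(|x-y|\jx^{2k})$, and $\kappa\geq E_0/2$. With \eqref{moment} we obtain
\begin{equation}\label{diff}
|F'(t)|\leq C\big(t^{-1/2}+ht^{-2}\big),\qquad h\leq t\leq1.
\end{equation}

\medskip
$\bullet$ {\bf The value at a fixed $t$.} Freeze the potential at $y$, and let
$$u_0=(-h^2\Delta-\kappa-it)^{-1}g=h^{-d/2}W\Big(\frac{x-y}h\Big),\qquad\widehat W(\xi)=\frac{G(\xi)}{|\xi|^2-\kappa-it},$$
where the Fourier transform is unitary. For fixed $t$, the function $W$ stays in a bounded subset of $\mathcal S(\R^d)$. So $(P-z)(u_0-u)=(V_h-V_h(y))u_0$ is $O_t(h)$ in $L^2$, and so is $u_0-u$. By Plancherel's formula,
\begin{equation}\label{free}
\Im F(t)=\int\frac{t\,G(\xi)^2}{(|\xi|^2-\kappa)^2+t^2}\,d\xi+O_t(h).
\end{equation}
The shell $\kappa\leq|\xi|^2\leq\kappa+t$ has volume at least $ct$. Hence the integral is at least $4c_0$, for some $c_0>0$ independent of $t\in\,]0,1]$.

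\medskip
$\bullet$ {\bf Conclusion.} By \eqref{diff}, $|F(t_1)-F(Lh)|\leq C(t_1^{1/2}+L^{-1})$ when $h\leq Lh\leq t_1\leq1$. Fix $t_1$ small and $L$ large, so that this is at most $c_0$. Then \eqref{free} at $t_1$ gives $\Im F(Lh)\geq2c_0$ for $h$ small. Let $t=Lh$, and let $M\geq1$ be a constant. Using \eqref{poisson} with $Mt$ in place of $t$ for the terms with $|\mu_j-E|\geq Mt$, we find
$$2c_0\leq\sum_j\frac{t\,p_j}{(\mu_j-E)^2+t^2}\leq\frac1t\sum_{|\mu_j-E|<Mt}p_j+\frac CM.$$
Fix $M$ with $C/M\leq c_0$, and put $J_E=\,]E-MLh,E+MLh[$. Then $\sum_{\mu_j\in J_E}p_j\geq c_0h$.

Integrate this over $|y|\leq r_0$. Young's inequality gives $\int p_j\,dy\leq\|g\|_{L^1}^2=Ch^d$ for each $j$, and therefore $N(J_E)\geq ch^{1-d}$. Finally let $D_0=2ML$. An interval $J\subset[E_0,E_1]$ with $|J|\geq D_0h$ contains at least $|J|/(2D_0h)$ disjoint intervals $J_E$, and the proposition follows.\qed

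\end{document}
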